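# Long-Term Power Allocation for Discrete-Input Block-Fading Channels with Arbitrary CSIT Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum outage probability of a discrete-input block-fading channel under a long-term power constraint, when the power of each block may depend on an arbitrary prescribed subset of the fading gains. For fading with power-law behavior at the origin, we determine the high-SNR behavior at every rate and for every such pattern. The spectral radii of a family of nonnegative matrices separate three regimes: polynomial decay, zero outage at finite power, and a boundary regime in which the outage probability is the reciprocal of a tower of exponentials. The exponents and the height of the tower are explicit. For causal knowledge of Rayleigh fading, the height equals the Singleton bound. For arbitrary independent fading laws, away from the jumps of the Singleton bound, the minimum power is given up to constants by a shortest-path problem. With full channel knowledge we also obtain exact asymptotic constants.

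## I. Introduction

A codeword sent under a delay constraint meets only a few fading blocks, and its reliability is limited by the outage probability [2]. Channel state information at the transmitter (CSIT), combined with a long-term power constraint, can reduce this probability sharply [3]. It can even remove outages, in which case the delay-limited capacity [4] is positive.

Nguyen, Guillén i Fàbregas and Rasmussen [1] analyzed discrete inputs over independent Nakagami-$m$ blocks, with all gains known in advance. Let $d$ be the Singleton bound. They showed that zero outage is achievable if $md>1$, and that the SNR exponent is $md/(1-md)$ if $md<1$ [1, Theorem 6 and Corollary 1]. The case $md=1$ is not covered there. The relation between short- and long-term exponents was extended to general inputs and fading laws in [5]. Peak constraints and noisy CSIT were treated in [6] and [7].

Less is known when the gains are not all available in advance. The causal problem can be written as a dynamic program [8]. The closest work is that of Nguyen, Letzepis, Guillén i Fàbregas and Rasmussen [9], who study SNR exponents of multiple-antenna Rayleigh channels with delayed or predicted CSIT. Once the current gain is known exactly, their exponent is infinite. It then gives no decay law, and does not decide whether outages can be removed.

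In this paper we answer both questions for the channel of [1], for every pattern of known gains and every rate (Theorem 2). The gains may be correlated and need not be identically distributed. Two special cases for Nakagami-$m$ fading at SNR $P$ are shown below, where $\ln_h$ is the $h$-fold iterated logarithm.

| CSIT | Polynomial decay | Boundary | Zero outage |
|---|---|---|---|
| Full | $md<1$: exponent $\frac{md}{1-md}$ | $md=1$: $\ln(1/P_{\rm out})\asymp P$ | $md>1$ |
| Causal | $m<1$: exponent $(1-m)^{-d}-1$ | $m=1$: $\ln_d(1/P_{\rm out})\asymp P$ or $\sqrt P$ | $m>1$ |

The square root occurs exactly at the jumps of the Singleton bound. The main tool is a shortest-path formula that holds for arbitrary independent fading laws (Theorem 1).

Three ingredients come from earlier work. The reduction to sets of $d$ faded blocks is the usual Singleton argument [1], [10]. The idea of making power inversely proportional to the probability of the observed fade, which lies behind (5) below, is used in [7], [9]. The chains of classes in Section IV are those of Rothblum's index theorem [11], although we do not need that theorem.

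Sections II and III give the model and preliminaries. Section IV contains the main results, Section V applies them, and Section VI concludes. Longer proofs are in the appendices.

We write $f\asymp g$ if $f/g$ stays between positive constants for large arguments, and $f\sim g$ if $f/g\to1$. Also $x^+=\max\{x,0\}$, $\ln^+x=(\ln x)^+$ and $\ln_0x=x$. The positive constants $c,C$ may change from line to line and do not depend on the power.

## II. System Model

Block $b=1,\dots,B$ is received as
$$\mathbf r_b=\sqrt{p_b\gamma_b}\,\mathbf x_b+\mathbf n_b ,$$
with unit-variance circularly symmetric Gaussian noise. The symbols are uniform on a constellation of $2^M$ points with unit average energy. The receiver knows the gains $\gamma_b>0$ and the powers $p_b\ge0$.

A *CSIT pattern* is a family of sets $K_1,\dots,K_B\subseteq\{1,\dots,B\}$. The power $p_b$ is a measurable function of $(\gamma_j)_{j\in K_b}$ and of a common random seed $U$ independent of the gains. The long-term constraint is
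$$\frac1B\sum_{b=1}^B\mathbb E[p_b]\le P .$$
Full CSIT means $K_b=\{1,\dots,B\}$. Lookahead $u$ means $K_b=\{j:j\le b+u\}$, and $u=0$ is causal CSIT.

The fading is *power-law* with parameters $m_1,\dots,m_B>0$ if, for some $\kappa\ge1$:

- **(F1)** $\Pr(\gamma_j<x_j\ \forall j\in J)\le\kappa\prod_{j\in J}x_j^{m_j}$ for all $J$ and all $x_j>0$;
- **(F2)** the gains have a joint density that is at least $\kappa^{-1}\prod_b m_b\gamma_b^{m_b-1}$ on $(0,1]^B$.

Independent Nakagami-$m_b$ fading qualifies. So does correlated Rayleigh or Rician fading with a nonsingular covariance matrix, with $m_b=1$.

## III. Mutual Information and Outage Probability

Let $I(\rho)$ be the mutual information in bits at SNR $\rho$, for either coded modulation (CM) or bit-interleaved coded modulation (BICM) with any labeling.

**Lemma 1.** *The function $I$ is nondecreasing, and*
$$c\min\{1,\rho\}^{C}\le I(\rho)\le\log_2(1+\rho),\qquad ce^{-C\rho}\le M-I(\rho)\le Ce^{-c\rho}.$$

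*Proof:* See Appendix A.

Fix $0<R<M$ and put $\rho_b=p_b\gamma_b$. An outage occurs when $\sum_bI(\rho_b)<BR$. Let $P_{\rm out}(P)$ be the infimum of the outage probability at power $P$. Let $P^*(\epsilon)$ be the infimum of the average power over schemes with outage probability at most $\epsilon$. Put
$$k=\lceil BR/M\rceil,\qquad d=B-k+1=1+\lfloor B(1-R/M)\rfloor .$$
We call $R$ a *corner rate* if $BR/M$ is an integer, and *regular* otherwise. At a corner rate $d\ge2$. A *$d$-set* is a set of $d$ blocks.

**Lemma 2.** *There are constants $\beta_0,\beta_2>0$ and $\beta_1\ge1$, depending only on $I$, $B$ and $R$, with the following properties.*

(a) *At any rate, there is an outage if $\rho_b<\beta_0$ throughout some $d$-set.*

(b) *At a regular rate, there is no outage if every $d$-set contains a block with $\rho_b\ge\beta_1$.*

(c) *At a corner rate, there is no outage if every $d$-set contains distinct $b,j$ with $\rho_b\ge\beta_1(1+\ln^+(1/\rho_j))$.*

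(d) *At a corner rate, there is an outage if, for some $x\ge1$, one block of a $d$-set has SNR at most $x$ and its other blocks have SNR below $e^{-\beta_2x}$.*

*Proof:* See Appendix A.

## IV. Long-Term Power Allocation

### A. Arbitrary Independent Fading

Fix a nonempty set $S$ of blocks and write $N_b=K_b\cap S$. A *path* is a locally Lipschitz, coordinatewise nondecreasing map $y:[0,\infty)\to[0,\infty)^S$ with $y(0)=0$. For $J\subseteq S$ let
$$Q_J(y)=\Pr(y_j\gamma_j<1\ \forall j\in J),\qquad Q_\emptyset=1 .$$
The *residual* of a path is $\lim_{t\to\infty}Q_S(y(t))$, and its *length* is
$$\ell(y)=\sum_{b\in S}\int Q_{N_b}(y(t))\,dy_b(t). \tag{1}$$
Let $L_S(\epsilon)$ be the infimum of the lengths of paths with residual at most $\epsilon$.

Each path defines an allocation rule,
$$q_b=\int\mathbf 1\{y_j(t)\gamma_j<1\ \forall j\in N_b\}\,dy_b(t). \tag{2}$$
Thus block $b$ raises its power along the path until one of the blocks it observes would reach unit SNR. Sums of such rules are optimal up to constants.

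**Theorem 1.** *Let the gains be independent, with arbitrary distributions on $(0,\infty)$. For every CSIT pattern, every regular rate and every $0\le\epsilon<1$,*
$$\frac{\beta_0}{2dB}\max_{|S|=d}L_S(2\epsilon)\;\le\;P^*(\epsilon)\;\le\;\frac{\beta_1}{B}\sum_{|S|=d}L_S\!\left(\epsilon\Big/\tbinom Bd\right). \tag{3}$$
*In particular, zero outage is achievable at finite power if and only if $L_S(0)<\infty$ for every $d$-set $S$. The lower bound also holds at corner rates.*

*Proof:* See Appendix B.

### B. Asymptotic Analysis for Power-Law Fading

For a set $S$ define the matrix
$$T=\big(m_j\mathbf 1\{j\in K_b\}\big)_{b,j\in S}. \tag{4}$$
Draw an edge $b\to j$ when $T_{bj}>0$. Say that $b$ *reaches* $j$ if $b=j$ or a directed walk leads from $b$ to $j$. The strongly connected components are called *classes*. A class $\mathcal C$ is *subcritical*, *critical* or *supercritical* according as the principal submatrix $T_{\mathcal C}$ has spectral radius less than, equal to or greater than one. A block $b$ is *solitary* if $N_b\subseteq\{b\}$. Such a block forms a class by itself.

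The *type* $\tau(S)$ is $\infty$ if some class is supercritical. Otherwise it is a pair $(h,\theta)$, whose first entry is called the *height*. To define it, let $S_0$ be the set of blocks that reach no critical class, and let $\pi$ be the unique solution of
$$\pi=\mathbf 1+T_{S_0}\pi . \tag{5}$$

- If there is no critical class, then $h=0$ and $\theta=\sum_{b\in S}m_b\pi_b$.
- Otherwise, a *chain* is a sequence of distinct critical classes in which each class reaches the preceding one. Let $h$ be the greatest number of classes in a chain. The first class of a chain with $h$ classes is a *root*. Let $\theta$ be the maximum over roots of
$$\theta_{\mathcal C}=1+\sum_{b\in\mathcal C}w_b\sum_{j\in S_0}T_{bj}\pi_j , \tag{6}$$
where $w$ is the left Perron vector of $T_{\mathcal C}$, normalized to sum to one.

For a $d$-set we put $\tau_R(S)=\tau(S)$, with two exceptions that apply only at corner rates:

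- **(E1)** If the only supercritical class is a solitary block $b$, then $\tau_R(S)=(h'+1,1)$, where $h'$ is the height of $\tau(S\setminus\{b\})$.
- **(E2)** If no class is supercritical and the only root is a solitary block, then $\tau_R(S)=(h,\tfrac12)$.

Types are ordered lexicographically, with $\infty$ largest.

**Theorem 2.** *Consider power-law fading, any CSIT pattern and any rate $0<R<M$. Let $\tau=\min_{|S|=d}\tau_R(S)$. If $\tau=\infty$, zero outage is achievable at finite power. If $\tau=(h,\theta)$, then $P_{\rm out}(P)>0$ for all $P$, and*
$$\ln_h\frac1{P_{\rm out}(P)}\asymp P^{\theta}. \tag{7}$$

*Proof:* See Appendices C and D.

For $h=0$, (7) reads $P_{\rm out}\asymp P^{-\theta}$, with no logarithmic factors. At a regular rate, zero outage is achievable exactly when the matrix (4) has spectral radius greater than one for every $d$-set.

## V. Full, Causal and Predictive CSIT

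In this section the fading is power-law with $m_b=m$.

### A. Full CSIT

Every $d$-set is a single class with spectral radius $md$, and neither exception occurs. The type is $(0,\frac{md}{1-md})$, $(1,1)$ or $\infty$ according as $md<1$, $md=1$ or $md>1$. This recovers [1, Corollary 1] and adds its boundary case.

For independent Nakagami fading the constants can also be found. Put $R_0=BR-(k-1)M$ and, for $x\in(0,\infty)^d$,
$$W_0(x)=\inf\Big\{\frac1B\sum_{i=1}^d\frac{\rho_i}{x_i}:\ \rho_i\ge0,\ \sum_{i=1}^dI(\rho_i)\ge R_0\Big\},$$
$$\mathcal K=\binom Bd\Big(\frac{m^m}{\Gamma(m)}\Big)^d\int_{W_0(x)>1}\prod_{i=1}^dx_i^{m-1}\,dx .$$

**Theorem 3.** *Consider CM over independent unit-mean Nakagami-$m$ blocks with full CSIT, and put $\Delta=md$. Then $0<\mathcal K<\infty$, and*
$$\begin{aligned}
P_{\rm out}(P)&\sim\mathcal K\Big(\frac{(1-\Delta)P}{\Delta\mathcal K}\Big)^{-\Delta/(1-\Delta)}&&(\Delta<1,\ P\to\infty),\\
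\ln\frac1{P_{\rm out}(P)}&\sim\frac P{\mathcal K}&&(\Delta=1,\ P\to\infty),\\
P_{\rm out}(P)&\sim\mathcal K\Big(\frac{(\Delta-1)(P^*(0)-P)}{\Delta\mathcal K}\Big)^{\Delta/(\Delta-1)}&&(\Delta>1,\ P\uparrow P^*(0)).
\end{aligned}$$

*Proof:* See Appendix E.

For Rayleigh fading, every rate $R>M(B-1)/B$ is a boundary case, with $\mathcal K=I^{-1}(BR-(B-1)M)$. For $B=1$ this is the familiar law of truncated channel inversion.

### B. Causal and Predictive CSIT

**Corollary 1.** *With causal CSIT, zero outage is achievable if and only if $m>1$. If $m<1$, then $P_{\rm out}\asymp P^{1-(1-m)^{-d}}$. If $m=1$, then*
$$\ln_d\frac1{P_{\rm out}(P)}\asymp\begin{cases}P,&R\text{ regular},\\ \sqrt P,&R\text{ a corner rate}.\end{cases} \tag{8}$$

*Proof:* For every $d$-set, $T$ is $m$ times the lower triangular matrix of ones. If $m<1$, then $\pi_i=(1-m)^{-i}$ and $m\sum_i\pi_i=\pi_d-1$. If $m=1$, the $d$ blocks form one chain whose root is solitary. If $m>1$, every block is a supercritical class, and (E1) cannot occur because $d\ge2$ at corner rates. ∎

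**Corollary 2.** (a) *If $m=1$, lookahead $u$ permits zero outage if and only if $u(B-k)\ge k$. Otherwise (8) holds.*

(b) *For any $m$, lookahead $u=1$ permits zero outage if and only if*
$$4m\cos^2\frac{\pi}{\lfloor B/k\rfloor+2}>1 .$$

*Proof:* (a) Two blocks of $S$ at distance at most $u$ lie in a common class of spectral radius at least two. A $d$-set without such a pair has the causal matrix. Such a set exists exactly when $(d-1)(u+1)<B$, that is, when $u(B-k)<k$.

(b) The classes are the maximal runs of consecutive blocks in $S$. A run of length $n$ has matrix $m\mathbf 1\{j\le i+1\}$. Put $\phi=\pi/(n+2)$, $r=4\cos^2\phi$ and $v_i=(2\cos\phi)^i\sin((i+1)\phi)$. Then
$$v_{i+1}=r(v_i-v_{i-1}),\qquad v_1=rv_0,\qquad v_{n+1}=0 .$$
Summing the recurrence shows that $(v_1,\dots,v_n)$ is a positive eigenvector, so the spectral radius is $mr$. It increases with $n$. The $k-1$ blocks outside $S$ split it into at most $k$ runs, so the least possible length of the longest run is $\lceil d/k\rceil=\lfloor B/k\rfloor$. Finally, (E1) would require $m>1$, but then all classes are supercritical and $d\ge2$. ∎

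As an example, take $B=4$, QPSK and Rayleigh fading. At $R=1$, causal CSIT gives $\ln\ln\ln(1/P_{\rm out})\asymp\sqrt P$, while one block of lookahead removes all outages. At $R=1.4$, three blocks of lookahead are needed. The remark in [9, Section V-B] that one predicted block makes the single-antenna outage curve vertical thus holds exactly for $k\le B/2$.

## VI. Conclusions

The zero-outage threshold and the long-term exponent of [1] are the rank-one case of a spectral law that covers all CSIT patterns and all rates. On the boundary, chains of critical classes produce towers of exponentials. We have assumed single antennas and noiseless observation of the known gains. The constants implicit in (7) are identified only in the setting of Theorem 3.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Let $X$ be the input, $\xi_1,\dots,\xi_M$ its independent label bits, and $Y$ the output. Then $I^{\rm BICM}=\sum_iI(\xi_i;Y)\le I^{\rm CM}\le\log_2(1+\rho)$. Both functions are nondecreasing by data processing, and both satisfy
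$$H(X|Y)\le M-I(\rho)\le MH(X|Y).$$
The minimum symbol error probability $P_e$ lies between $ce^{-C\rho}$ and $Ce^{-c\rho}$, by considering one pair of points and by the union bound. We have $H(X|Y)\ge P_e$, and Fano's inequality gives $H(X|Y)\le C\sqrt{P_e}$. This proves the bounds on $M-I$.

By Pinsker's inequality, $I(\rho)\ge I(\xi_1;Y)\ge c\,\mathrm{TV}^2$, where TV is the total variation distance between the laws of $Y$ given $\xi_1=0$ and given $\xi_1=1$. Project onto a real direction in which the constellation points are distinct. Let $\psi$ be the difference of the two conditional characteristic functions of the projected input. Then $\mathrm{TV}\ge c|\psi(\sqrt\rho)|$. Since $\psi$ is analytic and not identically zero, $I(\rho)\ge c\rho^C$ near zero. Monotonicity gives the remaining range. ∎

*Proof of Lemma 2.* For (a), define $\beta_0$ by $(k-1)M+d\log_2(1+\beta_0)=BR$. In (b), at least $k$ blocks have SNR at least $\beta_1$. Since $kM>BR$, we can choose $\beta_1$ with $kI(\beta_1)\ge BR$.

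For (c), order $\rho_1\ge\dots\ge\rho_B$ and apply the hypothesis to $\{k,\dots,B\}$. The inequality then holds for the pair $(k,k+1)$. This follows by monotonicity if $j\ne k$, and from $\rho_k\ge\rho_{k+1}\ge\beta_1\ge1$ if $j=k$. For large $\beta_1$, Lemma 1 gives
$$k(M-I(\rho_k))\le Ce^{-c\beta_1}\min\{1,\rho_{k+1}\}^{c\beta_1}\le I(\rho_{k+1}).$$
Hence $\sum_bI(\rho_b)\ge kM=BR$.

In (d), the total mutual information is at most $kM-ce^{-Cx}+2de^{-\beta_2x}$. This is less than $kM$ for all $x\ge1$ if $\beta_2$ is large. ∎

## Appendix B: Proof of Theorem 1

Say that $(q_b)_{b\in S}$ *fails* if $q_b\gamma_b<1$ for all $b\in S$.

**Lemma 3.** (a) *For any fading law, rule (2) has $\sum_b\mathbb E[q_b]=\ell(y)$, and it fails with probability at most the residual of $y$.*

(b) *Let the gains in $S$ and a random element $V$ be mutually independent. Let $q_b\ge0$ be a function of $(\gamma_j)_{j\in N_b}$ and $V$. If $q$ fails with probability at most $\epsilon$, then $L_S(2\epsilon)\le2|S|\sum_b\mathbb E[q_b]$.*

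*Proof:* (a) The first claim is Tonelli's theorem. Suppose there is a first time $t$ at which $y_b(t)\gamma_b\ge1$ for some $b$. All indicators in (2) equal one before $t$, so $q_b\ge y_b(t)$ and the rule does not fail. The probability that no such time exists is the residual.

(b) Assume the means are finite. Put $n=|S|$, fix $\delta>0$, and let $E_J(y)$ be the event that defines $Q_J(y)$. Consider the potential
$$\Phi(y)=\sum_b\mathbb E\big[(q_b+\delta-y_b)^+\mathbf 1_{E_{N_b}(y)}\big].$$
Each term is nonnegative and nonincreasing in every coordinate of $y$.

Start at $y=0$, and stop as soon as $Q_S(y)\le2\epsilon$. While $Q_S(y)>2\epsilon$, failure accounts for at most half the probability of $E_S(y)$. On the rest of $E_S(y)$, some $b$ has $q_b\ge1/\gamma_b>y_b$. Hence there is a $b$ with
$$\Pr(q_b>y_b,\ E_S(y))\ge Q_S(y)/(2n).$$
By independence, both sides contain the positive factor $Q_{S\setminus N_b}(y)$. Cancelling it gives
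$$\Pr(q_b>y_b,\ E_{N_b}(y))\ge Q_{N_b}(y)/(2n).$$
Now increase $y_b$ linearly by $\delta$. This adds at most $\delta Q_{N_b}(y)$ to the length, and decreases the $b$th term of $\Phi$ by at least $\delta Q_{N_b}(y)/(2n)$.

The whole path therefore has length at most $2n\Phi(0)=2n(\sum_b\mathbb E[q_b]+n\delta)$. If the procedure never stops, some coordinate tends to infinity and the residual is zero. In either case the residual is at most $2\epsilon$. Let $\delta\to0$. ∎

For the lower bound in (3), use Lemma 2(a) and apply Lemma 3(b) to $q_b=p_b/\beta_0$ with $V=(U,(\gamma_j)_{j\notin S})$. For the upper bound, take a rule $q^S$ of the form (2) for each $d$-set, and put $p_b=\beta_1\sum_{S\ni b}q_b^S$. Lemma 2(b), Lemma 3(a) and the union bound finish the proof. ∎

## Appendix C: Proof of Theorem 2 at Regular Rates

Say that a function $f$ *has type* $(h,\theta)$ if $\ln_hf(\lambda)\asymp\lambda^\theta$. We use the following elementary facts.

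- Multiplying $f$ or its argument by a positive constant preserves the type.
- A finite minimum or maximum has the least or greatest of the types involved.
- A finite product of positive powers has the greatest type involved, provided that this type has height at least one.
- If $f$ has type $(h,\theta)$, then $e^f$ has type $(h+1,\theta)$, and $f(e^{c\lambda^s})$ has type $(h+1,s)$ for $s>0$.

For a class $\mathcal C$ write $Z_{\mathcal C}=\mathrm{Id}-T_{\mathcal C}$. If $\mathcal C$ is subcritical, $Z_{\mathcal C}^{-1}=\sum_{n\ge0}T_{\mathcal C}^n$ has positive entries. Otherwise, by the Perron–Frobenius theorem [12, Theorem 8.4.4], the spectral radius of $T_{\mathcal C}$ is a simple eigenvalue with positive left and right eigenvectors $w$ and $v$.

We now use paths $a$ on a logarithmic scale. Put $\bar a=\lim_{t\to\infty}a(t)$, $m\cdot\bar a=\sum_{b\in S}m_b\bar a_b$, and
$$\Lambda(a)=\sum_{b\in S}\int e^{a_b-(Ta)_b}\,da_b,\qquad D_S(\lambda)=\sup\{m\cdot\bar a:\Lambda(a)\le\lambda\}.$$

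**Lemma 4.** *Suppose $\tau(S)\ne\infty$.*

(a) *The function $e^{D_S(\lambda)}$ is bounded above by a function of type $\tau(S)$.*

(b) *For $\lambda\ge1$ there is an eventually constant path with $\Lambda(a)\le C\lambda$, for which $e^{m\cdot\bar a}$ is bounded below by a function of type $\tau(S)$. Critical solitary blocks end at $\bar a_b=\lambda$.*

(c) *In (b), any chosen critical solitary blocks may end at $\sqrt\lambda$ instead. The type is then computed with their values $\theta_{\mathcal C}=1$ replaced by $\frac12$.*

*Proof:* Order the classes so that each comes after all the other classes it reaches.

*Step 1: a recursion.* Fix $c_0>0$ and define $A=A(\lambda)$ class by class, by
$$g_b=\ln\lambda+\sum_{j\notin\mathcal C}T_{bj}A_j\quad(b\in\mathcal C),\qquad
A_{\mathcal C}=\begin{cases}Z_{\mathcal C}^{-1}g,&\mathcal C\text{ subcritical},\\ c_0e^{w\cdot g}\,\mathbf 1,&\mathcal C\text{ critical}.\end{cases} \tag{9}$$
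On $S_0$ we get $A=\pi\ln\lambda$. If a critical class reaches no other critical class, then $w\cdot g=\theta_{\mathcal C}\ln\lambda$ with $\theta_{\mathcal C}$ as in (6). So $e^{A_b}$ has type $(1,\theta_{\mathcal C})$ on that class.

For any other class $\mathcal C$ outside $S_0$, let $(h',\theta')$ be the greatest type of $e^{A_j}$ over the blocks $j\notin\mathcal C$ that it observes. Here $h'\ge1$. By positivity of $Z_{\mathcal C}^{-1}$ and $w$, each $e^{A_b}$ with $b\in\mathcal C$ has type $(h',\theta')$ if $\mathcal C$ is subcritical, and $(h'+1,\theta')$ if it is critical. By induction, $e^{m\cdot A}$ has type $\tau(S)$, whatever the value of $c_0$.

The recursion is monotone. It therefore suffices to show that $\bar a$ satisfies (9) with $\le$ and a large $c_0$ in part (a), and with $\ge$ and a small $c_0$ in part (b).

From now on $g$ is computed from $\bar a$. For a critical class put $G=w\cdot g$, so that $0\le g_b\le G/w_b$. The range of $Z_{\mathcal C}$ is $w^\perp$. Hence there is a vector $z$ with
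$$Z_{\mathcal C}z=g-G\mathbf 1,\qquad \|z\|\le CG. \tag{10}$$

*Step 2: upper bound.* Let $\Lambda(a)\le\lambda-1$. By stopping the path at an arbitrary finite time, we may assume that $\bar a$ is finite. Monotonicity gives $e^{\bar a_b}-1\le(\lambda-1)e^{(T\bar a)_b}$, so $\bar a_b\le\ln\lambda+(T\bar a)_b$. On a subcritical class this yields $\bar a_{\mathcal C}\le Z_{\mathcal C}^{-1}g$.

On a critical class, monotonicity of the outside coordinates gives
$$\int e^{(Z_{\mathcal C}a_{\mathcal C})_b-g_b}\,da_b\le1\qquad(b\in\mathcal C). \tag{11}$$
Let $\sigma(t)=\max_{b\in\mathcal C}(a_b(t)-z_b)/v_b$. Then $a_{\mathcal C}\le z+\sigma v$, with equality at any maximizing $b$. Since $T_{\mathcal C}\ge0$ and $Z_{\mathcal C}v=0$, such a $b$ satisfies $(Z_{\mathcal C}a_{\mathcal C})_b\ge g_b-G$. For almost every $t$ it also satisfies $\sigma'=a_b'/v_b$. Therefore
$$\sigma'\le e^G\sum_{b\in\mathcal C}v_b^{-1}e^{(Z_{\mathcal C}a_{\mathcal C})_b-g_b}\,a_b'\quad\text{almost everywhere}.$$
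By (11), $\sigma$ increases by at most $Ce^G$ in total. With (10), this gives $\bar a_b\le Ce^G$ and proves (a).

*Step 3: construction.* Move one class at a time, in the chosen order, along $a_{\mathcal C}=(z+sv)^+$. The parameter $s$ starts at $-s_0$, where $s_0=\max_b|z_b|/v_b$. While $a_b$ is moving,
$$a_b-(Ta)_b\le\ln\lambda-g_b+(Z_{\mathcal C}(z+sv))_b. \tag{12}$$

For a subcritical class take $z=Z_{\mathcal C}^{-1}g$ and $v=Z_{\mathcal C}^{-1}\mathbf 1$, and stop at $s=0$. The right side of (12) is $\ln\lambda+s$. The class contributes at most $\lambda\sum_bv_b$ to $\Lambda$ and ends at $Z_{\mathcal C}^{-1}g$.

For a critical class take $z$ from (10) and the Perron vector $v$, and stop at $s=s_0+e^G$. The right side of (12) is $\ln\lambda-G$. Since $s_0\le CG$, the class contributes at most $C\lambda$, and it ends at or above $e^Gv$.

For a critical solitary block we take $z=0$ and $v=1$, so it ends at $\lambda$. Stopping it at $\sqrt\lambda$ changes only its starting type in the induction of Step 1. This proves (b) and (c). ∎

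*Achievability.* Given $a$, let $y$ go linearly from $0$ to $\mathbf 1$ and then follow $(e^{a_b})_{b\in S}$. By (F1) and Lemma 3(a), rule (2) satisfies
$$\sum_b\mathbb E[q_b]\le|S|+\kappa\Lambda(a),\qquad\Pr(q\text{ fails})\le\kappa e^{-m\cdot\bar a}. \tag{13}$$
If $S$ has a class $\mathcal C$ of spectral radius $r>1$, take $a=tv$ on $\mathcal C$ and zero elsewhere. Then $\Lambda(a)=|\mathcal C|/(r-1)$ and the failure probability is zero. For every other $d$-set use Lemma 4(b) with $\lambda=cP$. Adding the rules as in Appendix B proves achievability.

*Converse.* Let $\nu$ be the product law on $(0,1]^B$ with $\nu(\gamma_b<x)=x^{m_b}$. By (F2), every scheme of power $P$ satisfies
$$\sum_b\mathbb E_\nu[p_b]\le\kappa BP,\qquad\Pr(\text{outage})\ge\kappa^{-1}\nu(\text{outage}). \tag{14}$$
Under $\nu$, a path $y$ has residual $e^{-m\cdot\bar a}$ and length at least $\Lambda(a)$, where $a=\ln^+y$. So for $q$ as in Lemma 3(b) and $\lambda>0$,
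$$\sum_{b\in S}\mathbb E_\nu[q_b]\le\lambda\quad\Longrightarrow\quad\nu(q\text{ fails})\ge\tfrac12e^{-D_S(3|S|\lambda)}. \tag{15}$$
Taking $q=p/\beta_0$ and using Lemma 2(a), we get $1/P_{\rm out}(P)\le2\kappa e^{D_S(CP)}$ for every $d$-set. Lemma 4(a) completes the proof. This converse is valid at all rates. ∎

## Appendix D: Proof of Theorem 2 at Corner Rates

### 1) Converse

Only (E1) and (E2) need a new argument. Let $b$ be the solitary block in question, let $S'=S\setminus\{b\}$, and let $h'$ be the height of $\tau(S')$. No edge leads from $b$ to another block, so deleting $b$ preserves the other classes and the reachability among them. In (E2) every longest chain starts at $b$, so $h'=h-1$. In both cases, therefore, $\tau_R(S)=(h'+1,\theta)$, with $\theta=1$ in (E1) and $\theta=\frac12$ in (E2).

Work under $\nu$, with $P$ large. Take $n=1$ in (E1). Take $n=\lceil\sqrt P\rceil$ in (E2), where $m_b=1$. By (14), one of the events $F_i=\{e^{-i-1}<\gamma_b\le e^{-i}\}$ with $0\le i<n$ satisfies $\mathbb E_\nu[p_b\mathbf 1_{F_i}]\le CP/n$. Since $\nu(F_i)=(1-e^{-m_b})e^{-m_bi}$, in both cases
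$$\mathbb E_\nu[\rho_b\mid F_i]\le CP^\theta .$$
By Markov's inequality there is an $x\asymp P^\theta$ such that $F=\{\rho_b\le x\}$ has probability at least $\nu(F_i)/2\ge e^{-CP^\theta}$.

Because $b$ is solitary, $F$ is determined by $V=(U,(\gamma_j)_{j\notin S'})$. Conditionally on $F$, the gains in $S'$ keep their product law and remain independent of $V$. The powers $q_j=e^{\beta_2x}p_j$, $j\in S'$, have total conditional mean at most $e^{CP^\theta}$. Apply (15) to $S'$, and then Lemma 2(d) and (14). This gives
$$1/P_{\rm out}(P)\le\exp\big(CP^\theta+D_{S'}(e^{CP^\theta})\big).$$
By Lemma 4(a), the right side is bounded by a function of type $(h'+1,\theta)$.

### 2) A modified allocation rule

Put $\alpha_b=\ln^+(1/\gamma_b)$, so that $\gamma_b\ge e^{-\alpha_b}$. By (F1), for all $J$ and all real $t_j$,
$$\Pr(\alpha_j>t_j\ \forall j\in J)\le\kappa e^{-\sum_{j\in J}m_jt_j}. \tag{16}$$
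Let $\mu=1+\max_jm_j$ and $\zeta=\mu+\mu/\min_jm_j$. Say that $q$ *serves* $S$ if there are distinct $b,j\in S$ with
$$\zeta q_b\gamma_b\ge1+\ln^+\frac1{q_j\gamma_j}.$$
This property is preserved when $q$ increases. If every $d$-set $S$ is served by a rule $q^S$, then $p_b=\zeta\beta_1\sum_{S\ni b}q_b^S$ avoids outage, by Lemma 2(c).

Let $a$ be a path each of whose coordinates is eventually constant or unbounded, with the solitary coordinates eventually constant. For each non-solitary $b$ choose a partner $b'\in N_b\setminus\{b\}$. Define
$$\omega_b(t)=\begin{cases}1+(\alpha_{b'}-a_{b'}(t))^+,&b\text{ not solitary},\\1+\bar a_b-a_b(t),&b\text{ solitary},\end{cases}$$
$$\chi_b(t)=\exp\Big(-\mu\sum_{j\in N_b}(a_j(t)-\alpha_j)^+\Big),\qquad q_b=\sup_t\,\omega_b(t)\chi_b(t)e^{a_b(t)}. \tag{17}$$
This rule respects the CSIT pattern.

**Lemma 5.** *Rule (17) leaves $S$ unserved with probability at most $Ce^{-m\cdot\bar a}$, and*
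$$\sum_b\mathbb E[q_b]\le C(1+\Lambda(a))+C\sum_{b\text{ solitary}}\Big[\bar a_b+\int_0^{\bar a_b}(\bar a_b-s)e^{(1-T_{bb})s}\,ds\Big]. \tag{18}$$
*If $\omega_b$ is replaced by $1$ for one solitary block $b$, its bracket may be omitted. The probability bound then holds for the event that $S$ is unserved and $\alpha_b>\bar a_b$. Moreover, $q_b\gamma_b\ge1$ whenever $\alpha_b\le\bar a_b$.*

*Proof:* The product $\omega_b\chi_b$ is nonincreasing in $t$, so
$$q_b\le\omega_b(0)+\int\omega_b\chi_b\,de^{a_b}.$$
For fixed $t$, partition according to $i_j<\alpha_j-a_j\le i_j+1$, with $i_j\in\mathbb Z$ and $j\in N_b$. For non-solitary $b$, (16) and $\mu>m_j$ give
$$\mathbb E[\omega_b\chi_b]\le\kappa e^{-(Ta)_b}\prod_{j\in N_b}\sum_{i\in\mathbb Z}(2+|i|)e^{-m_ji-\mu(-i-1)^+}\le Ce^{-(Ta)_b}.$$
For solitary $b$ the same bound holds for $\mathbb E[\chi_b]$, and $\omega_b$ is deterministic. Integration proves (18).

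Let $\mathcal X$ be the set of blocks $j$ with $a_j(t)=\alpha_j$ for some $t$. A solitary $b\in\mathcal X$ has $q_b\gamma_b\ge1+x_b$, where $x_b=\bar a_b-\alpha_b\ge0$. There are five cases.

1. *$\mathcal X$ contains two solitary blocks.* Both have SNR at least one, so $S$ is served.
2. *$\mathcal X$ is nonempty and contains no solitary block.* Let $t$ be the first time at which $a_b(t)=\alpha_b$ for some $b$. All $\chi_j(t)$ equal one. Hence $q_b\gamma_b\ge\omega_b(t)$ and $q_{b'}\gamma_{b'}\ge e^{1-\omega_b(t)}$, so $S$ is served.
3. *$\mathcal X$ contains exactly one solitary block $b$, and some other block.* Consider the first time at which $a_j(t)=\alpha_j$ for some $j\ne b$. It gives $q_j\gamma_j\ge e^{-\mu x_b}$. Since $\zeta\ge\mu$, $S$ is served.
4. *$\mathcal X=\{b\}$ with $b$ solitary.* Every $j\ne b$ has $q_j\gamma_j\ge e^{\bar a_j-\alpha_j-\mu x_b}$. If $S$ is unserved, then $\alpha_j>\bar a_j+(\zeta-\mu)x_b$ for all $j\ne b$, and there is at least one such $j$. By (16), the probability that this happens with $i\le x_b<i+1$ is at most $\kappa e^{-m\cdot\bar a}e^{m_b(i+1)-\mu i}$. The sum over $i\ge0$ is at most $Ce^{-m\cdot\bar a}$.
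5. *$\mathcal X$ is empty.* By (16), this has probability at most $\kappa e^{-m\cdot\bar a}$.

If some coordinate of $a$ is unbounded, cases 4 and 5 do not occur. Finally, for a block $b\notin\mathcal X$ the argument uses only $\omega_b\ge1$. The assertions about $\omega_b=1$ follow from this and from (17). ∎

### 3) Achievability

For each $d$-set we give a rule of total mean at most $C\lambda$. Its probability of leaving $S$ unserved is zero if $\tau_R(S)=\infty$, and is otherwise at most the reciprocal of a function of type $\tau_R(S)$. Taking $\lambda=cP$ and using the union bound then proves the theorem.

*No supercritical class.* Use (17) with the path of Lemma 4(c) in which all critical solitary blocks end at $\sqrt\lambda$. Their brackets in (18) are at most $C\lambda$. The bracket of a subcritical solitary block is at most $Ce^{(1-T_{bb})\bar a_b}\le C(1+\Lambda(a))$.

Every root has $\theta_{\mathcal C}\ge1$, with equality for solitary roots. So this rule attains $\tau(S)$ if the height is zero or some root is not solitary. It attains $(h,\frac12)$ in case (E2).

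There remains the case of two or more roots, all solitary. Choose two of them, $b_1$ and $b_2$. For $i=1,2$, form the rule in which $b_i$ ends at $\lambda$ and has $\omega_{b_i}=1$, while the other critical solitary blocks end at $\sqrt\lambda$. Add the two rules. If $\alpha_{b_1},\alpha_{b_2}\le\lambda$, both blocks have SNR at least one and $S$ is served. Otherwise the last part of Lemma 5 applies to one of the two rules, and each of them attains type $(h,1)$.

*A supercritical class that is not a solitary block.* Use (17) with the unbounded path $a=tv$ of Appendix C. All brackets in (18) vanish, and $S$ is always served.

*Two supercritical solitary blocks.* Each observes its own gain and has $m_b>1$. Give each the power $e^{\alpha_b}$, which has finite mean by (16). Then $S$ is always served.

*Case (E1).* Give the solitary block $b$ the power $(1+\lambda)e^{\alpha_b}$. On $S'=S\setminus\{b\}$, use $e^{-\lambda}$ times the rule in (13), built from Lemma 4(b) with parameter $e^\lambda$. The total mean is at most $C\lambda$. Unless the unscaled rule on $S'$ fails, some $j\in S'$ has $q_j\gamma_j\ge e^{-\lambda}$, and $S$ is served. By (13), this attains type $(h'+1,1)$. ∎

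## Appendix E: Proof of Theorem 3

Let $W(\boldsymbol\gamma)$ be the least value of $\frac1B\sum_bp_b$ that avoids outage. Both $W$ and $W_0$ are positive, finite and homogeneous of degree $-1$, so their level sets have measure zero.

By symmetry, take the first $d$ gains to be the weakest. Write them as $x/s$ and the others as $\boldsymbol\gamma'$. Then $s^{\Delta}\Pr(W>s)$ equals
$$\binom Bd\Big(\frac{m^m}{\Gamma(m)}\Big)^d\,\mathbb E\int\mathbf 1\{W(x,s\boldsymbol\gamma')>1,\ \max x<s\min\boldsymbol\gamma'\}\prod_ix_i^{m-1}e^{-mx_i/s}\,dx ,$$
where the second condition is absent if $d=B$.

We claim that $W(x,s\boldsymbol\gamma')\to W_0(x)$ as $s\to\infty$. The inequality $W\ge W_0$ holds because the other $k-1$ blocks carry at most $M$ bits each. Conversely, multiply a feasible $\rho$ for $W_0$ by $1+\delta$. For CM the function $I$ is strictly increasing, so this leaves a positive margin in rate. The other blocks then need only a fixed finite SNR, whose cost tends to zero. Letting $\delta\to0$ proves the claim.

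Where the indicator equals one, unit powers cause an outage. Let $x_{(1)}\ge x_{(2)}\ge\cdots$ be the ordered entries of $x$. By Lemma 2(b) and (c), $x_{(1)}<\beta_1$ at a regular rate, and $x_{(1)}<\beta_1(1+\ln^+(1/x_{(2)}))$ at a corner rate. In the latter case, $x_{(1)}>\beta_1$ forces all other entries below $e^{1-x_{(1)}/\beta_1}$. Both regions have finite measure under $\prod_ix_i^{m-1}dx$. Dominated convergence gives
$$\Pr(W>s)\sim\mathcal Ks^{-\Delta} \tag{19}$$
with $\mathcal K<\infty$. Also $\mathcal K>0$, since $W_0>1$ near the origin.

By [1, Theorem 4], an optimal long-term scheme spends $W$ when $W\le s$ and is silent otherwise. Its outage probability is $\Pr(W>s)$, and its average power is
$$P(s)=\int_0^s\Pr(W>t)\,dt-s\Pr(W>s).$$
By (19), $P(s)\sim\frac{\Delta\mathcal K}{1-\Delta}s^{1-\Delta}$ if $\Delta<1$, and $P(s)\sim\mathcal K\ln s$ if $\Delta=1$. If $\Delta>1$, then $P^*(0)=\mathbb E[W]<\infty$ and $P^*(0)-P(s)\sim\frac{\Delta\mathcal K}{\Delta-1}s^{1-\Delta}$. Eliminating $s$ by means of (19) gives the three formulas. ∎
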